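# A short proof of abundance for irregular threefolds in characteristic $p>5$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lei Zhang's abundance theorem for threefolds with non-trivial Albanese map in characteristic $p>5$. It applies to all klt pairs, with no restriction on the boundary. Subadditivity of Kodaira dimensions, positivity of direct images and generic vanishing are replaced by one non-vanishing statement, which follows from a uniform bound for Seshadri constants on étale covers.

## 1. Introduction

We work over an algebraically closed field $k$ of characteristic $p>0$. Divisors, including boundaries, have rational coefficients unless they are called Cartier.

**Theorem 1.** *Assume $p>5$. Let $(X,B)$ be a projective klt pair of dimension three with $K_X+B$ nef. If $X$ has a non-constant morphism to an abelian variety, then $K_X+B$ is semi-ample.*

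### Previous results

Zhang proved Theorem 1 for non-uniruled $X$ in [Z1]. In [Z2, Theorems 1.1 and 1.2] he proved it for $\mathbb Q$-factorial $X$, with one restriction. Writing $X_\eta$ for the generic fibre of the Albanese fibration, he requires $B=0$ when $\kappa(X_\eta,(K_X+B)|_{X_\eta})=\dim X_\eta-1$. Witaszek removed this restriction by combining [Z2] with a new inseparable canonical bundle formula [Wi, Corollary 4.13]. Building on both papers, Xu extended the result to log canonical pairs and $p>3$ [X1].

More recently, abundance for arbitrary threefolds has been treated in numerical dimension two by Xu [X2]. Numerical dimension one is treated in preprints of Bernasconi–Witaszek–Xu for $p>42$ [BWX] and of OpenAI for $p>3$ [OA]. The proofs in [X2] and [BWX] start from earlier cases of abundance that use [Z2]. I know of no earlier proof of Theorem 1 that avoids Zhang's argument.

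### What is new

The statement of Theorem 1 is known; the contribution is the proof. Zhang first proves a subadditivity theorem for Kodaira dimensions, case by case, and then appeals to [Z1]. We neither use nor reprove that subadditivity theorem. Instead we prove the following result, valid in every dimension and every characteristic $p>0$. A divisor is *$\mathbb Q$-effective* if it is $\mathbb Q$-linearly equivalent to an effective divisor.

**Theorem 2.** *Let $a:Z\to A$ be a morphism from a normal projective variety of positive dimension to an abelian variety. Let $N$ be a nef and $a$-ample Cartier divisor, and let $x\in Z$ be a smooth closed point. For every sufficiently large integer $m$ there is $P\in\operatorname{Pic}^0(A)$ such that:*

1. *$K_Z+mN+a^*P$ is $\mathbb Q$-linearly equivalent to an effective divisor not passing through $x$;*
2. *$K_Z+p(mN+a^*P)$ is $\mathbb Q$-effective.*

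Nothing is assumed about the separability of $a$ or the singularities of its fibres.

In the main case, Theorem 2 gives two distinct effective divisors equivalent to $K_X+B$ up to twists from $\operatorname{Pic}^0(A)$. One argument, comparing their coefficients, removes the twists (§4). The other cases reduce to the main one by perturbing the boundary (§5).

The following ingredients of [Z2] are no longer needed:

- weak positivity of direct images and the earlier subadditivity theorems;
- the reduction of inseparable fibrations to separable ones by foliations;
- generic vanishing, Mukai's inversion theorem and non-$F$-pure ideals;
- the structure of vector bundles on elliptic curves;
- abundance for non-uniruled irregular threefolds and for threefolds of maximal Albanese dimension.

Witaszek's inseparable canonical bundle formula is not needed either. Borrowed ideas are credited where they occur.

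## 2. Standard results

A *contraction* is a morphism $h:X\to Z$ of normal projective varieties with $h_*\mathcal O_X=\mathcal O_Z$. For any variety over an abelian variety $A$, we write $a$ for the structure morphism.

We often use that semi-ampleness can be checked after pulling back by a surjective morphism of normal projective varieties [Ke, Lemma 2.10]. We also use the negativity lemma and adjunction [Ko].

In §§4–5 we assume $p>5$ and use the following general results. None of them involves irregularity. Here $(X,B)$ is a projective pair of dimension three.

**(A) Minimal models** [CP, HX, Bi, BW, HNT]. Log resolutions exist, and klt pairs have small $\mathbb Q$-factorializations. If $(X,B)$ is $\mathbb Q$-factorial dlt and $K_X+B$ is pseudo-effective over a base, one can run an MMP over that base ending with a $\mathbb Q$-factorial dlt minimal model.

**(B) Cone and base point free theorems** [BW, Theorems 1.1 and 1.2]. Let $(X,B)$ be klt.

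- If $K_X+B$ is not nef, it is negative on a rational curve. In particular, *if $K_X+B$ is nef over an abelian variety, then it is nef.*
- If, over some base, $M$ is nef and $M-(K_X+B)$ is nef and big, then $M$ is semi-ample over that base.

**(C) Bertini** [T3, Theorem 1]. If $(X,B)$ is klt and $M$ is semi-ample, then $(X,B+M')$ is klt for some effective $M'\sim_{\mathbb Q}M$.

**(D) Abundance in dimension at most two** [T1, T2]. On a projective log canonical pair of dimension at most two over a field of characteristic $p$, a nef log canonical divisor is semi-ample.

**(E) Positive Kodaira dimension** [Bi, Theorem 1.4], [Wa, Theorem 1.3], [DW, Theorem A]. If $(X,B)$ is klt, $K_X+B$ is nef and $\kappa(K_X+B)\ge1$, then $K_X+B$ is semi-ample.

**(F) Fibrations in curves.** Let $h:X\to Z$ be a contraction onto a surface, with $(X,B)$ klt and $K_X+B\sim_{\mathbb Q}h^*D$.

- The generic fibre is smooth of genus at most one. This follows from Tate's genus change theorem, as extended in [PW].
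- If no component of $B$ dominates $Z$, then $D-K_Z$ is $\mathbb Q$-effective. This is the canonical bundle formula for elliptic fibrations; see [CZ, §3.2] and [Wi, Proposition 3.2].

Apart from the Bertini statement (C), all of these are also used in [Z2].

## 3. Non-vanishing up to a twist

Let $F$ be the absolute Frobenius. For a Cartier divisor $H$ and a smooth closed point $x$ on a normal projective variety $Z$, the Frobenius trace followed by evaluation gives a map
$$v_{H,x}:\ F_*\omega_Z\otimes\mathcal O_Z(H)\longrightarrow\omega_Z(H)\longrightarrow\omega_Z(H)\otimes k(x).$$
The first lemma is the argument of Mustață and Schwede [MS].

**Lemma 3.** *Let $n=\dim Z\geq1$. If $H$ is ample and $H\cdot C\ge(n+1)\operatorname{mult}_xC$ for every curve $C$ through $x$, then $v_{H,x}$ is non-zero on global sections.*

*Proof.* Let $\sigma$ be the blow-up of $x$, with exceptional divisor $E$. By assumption $\sigma^*H-(n+1)E$ is nef, so $\sigma^*H-nE$ is ample. Serre vanishing on the blow-up and the Leray spectral sequence give
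$$H^1\bigl(Z,\mathfrak m_x^{nq}\,\omega_Z(qH)\bigr)=0\qquad\text{for }q=p^e\gg0.$$
Hence every germ of $\omega_Z(qH)$ at $x$ agrees with a global section modulo $\mathfrak m_x^{nq}\subset\mathfrak m_x^{[q]}$.

The iterated trace $F^e_*(\omega_Z(qH))\to\omega_Z(H)$ is surjective at the smooth point $x$. By linearity it sends $F^e_*(\mathfrak m_x^{[q]}\omega_Z(qH))$ into $\mathfrak m_x\omega_Z(H)$. So the trace of some global section is non-zero at $x$. The iterated trace factors through the first trace, and the lemma follows. ∎

The second lemma trades an arbitrarily small ample twist for a numerically trivial one. It uses the top cohomology sheaf of a Fourier–Mukai transform, as in Hacon [Ha] and Pareschi [Pa]. Splitting homogeneous bundles by an isogeny is also used in [HPZ] and [Z2]. We write $[j]$ for multiplication by $j$.

**Lemma 4.** *Let $\Theta$ be an ample line bundle on an abelian variety $A$, and let $u:\mathcal F\to\mathcal G$ be a map of coherent sheaves on $A$. Suppose that $[\ell]^*u\otimes\Theta^\ell$ is non-zero on global sections for infinitely many primes $\ell$. Then there are a vector bundle $U$, a line bundle $P\in\operatorname{Pic}^0(A)$ and a power $q$ of $p$ such that:*

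- *$u\otimes U$ is non-zero on global sections;*
- *$[q]^*U$ is a direct sum of copies of $[q]^*P$.*

*Proof.* Put $g=\dim A$ and $P_y=t_y^*\Theta\otimes\Theta^{-1}$ for $y\in A(k)$. Let $s,p_1,p_2:A\times A\to A$ be the sum and the projections, and set
$$\Lambda=s^*\Theta\otimes p_1^*\Theta^{-1}\otimes p_2^*\Theta^{-1},\qquad \Phi(M)=Rp_{1*}(\Lambda\otimes p_2^*M).$$
The theorem of the cube gives
$$([j]\times1)^*\Lambda\cong\Lambda^j\cong(1\times[j])^*\Lambda,\qquad(1\times t_y)^*\Lambda\cong\Lambda\otimes p_1^*P_y.$$

*Step 1: the transform of $\Theta^\ell$.* Ample line bundles on $A$ have no higher cohomology, so $E_\ell=\Phi(\Theta^\ell)$ is a vector bundle. By flat base change,
$$[\ell]^*E_\ell\cong p_{1*}(s^*\Theta^\ell\otimes p_1^*\Theta^{-\ell})\cong H^0(\Theta^\ell)\otimes\Theta^{-\ell}.$$
If $\ell y=0$, then $t_y^*\Theta^\ell\cong\Theta^\ell$, and hence $E_\ell\otimes P_y\cong E_\ell$.

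Suppose $\ell$ is prime to $p$ and to the degree of the isogeny $y\mapsto P_y$. Then $[\ell]_*\mathcal O_A=\bigoplus_{\ell y=0}P_y$, so $[\ell]_*[\ell]^*E_\ell^\vee$ is a direct sum of copies of $E_\ell^\vee$. The hypothesis and the projection formula now show that
$$H^0(u\otimes E_\ell^\vee)\ne0\quad\text{for infinitely many }\ell.\tag{1}$$

*Step 2: the transform of a fat point.* Let $\Gamma\subset A$ be defined by $\mathfrak m_y^j$. Then $\Phi(\mathcal O_\Gamma)$ is a vector bundle. Since $[p]$ has zero differential, $[q]|_\Gamma$ factors through the reduced point $qy$ for $q=p^e\gg0$. Therefore
$$[q]^*\Phi(\mathcal O_\Gamma)\cong p_{1*}\bigl((1\times[q])^*\Lambda|_{A\times\Gamma}\bigr)\cong H^0(\mathcal O_\Gamma)\otimes[q]^*P_y.\tag{2}$$

*Step 3: one sheaf controls both.* Consider the bounded complex with coherent cohomology
$$\mathcal K=Rp_{2*}\bigl(p_1^*R\mathcal Hom(\mathcal F,\mathcal O_A)\otimes\Lambda\bigr),$$
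and put $Q(\mathcal F)=\mathcal H^g(\mathcal K)$. The projection formula, applied to both projections, gives
$$\mathbb H^i(A,\mathcal K\otimes^LM)\cong\operatorname{Ext}^i(\mathcal F,\Phi(M)).$$

For $M=\Theta^\ell$ with $\ell\gg0$, the left side is $H^0(\mathcal H^i(\mathcal K)\otimes\Theta^\ell)$ by Serre vanishing. The right side vanishes for $i>g$. Thus $\mathcal H^i(\mathcal K)=0$ for $i>g$.

For $M=\mathcal O_\Gamma$, the complex $\mathcal K\otimes^LM$ has finite support, and its $g$-th cohomology sheaf is $Q(\mathcal F)\otimes M$ by right exactness. In both cases, Serre duality on $A$ gives
$$H^0(Q(\mathcal F)\otimes M)\cong H^0(\mathcal F\otimes\Phi(M)^\vee)^*,\tag{3}$$
functorially in $\mathcal F$.

By (1) and (3), the map $Q(u):Q(\mathcal G)\to Q(\mathcal F)$ is non-zero. By Krull's intersection theorem it remains non-zero modulo some $\mathfrak m_y^j$. Take $U=\Phi(\mathcal O_A/\mathfrak m_y^j)^\vee$ and $P=P_y^{-1}$. The two required properties are (3) and (2). ∎

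**Proof of Theorem 2.** Put $n=\dim Z$ and fix a very ample divisor $\Theta$ on $A$. A multiple of $N$ is very ample on the fibre of $a$ through $x$. Hence, for all large $m$,
$$mN\cdot C\ge(n+1)\operatorname{mult}_xC\quad\text{for every curve }C\text{ in that fibre}.\tag{4}$$

Fix such an $m$. For a prime $\ell>\max(n,p)$, let $Z_\ell=Z\times_{A,[\ell]}A$, with projections $\pi:Z_\ell\to Z$ and $a_\ell:Z_\ell\to A$. The map $\pi$ is finite étale. Choose $x'$ over $x$ and put
$$H=\pi^*(mN)+\ell\,a_\ell^*\Theta.$$
This divisor is ample, because $\pi^*N$ is nef and $a_\ell$-ample.

We claim that $H\cdot C\ge(n+1)\operatorname{mult}_{x'}C$ for every curve $C$ through $x'$.

- If $a_\ell$ contracts $C$, this is (4), since $\pi$ identifies fibres of $a_\ell$ with fibres of $a$.
- Otherwise, some member of $|\Theta|$ contains $a_\ell(x')$ but not $a_\ell(C)$. Then $a_\ell^*\Theta\cdot C\ge\operatorname{mult}_{x'}C$, which suffices because $N$ is nef and $\ell\ge n+1$.

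Apply Lemma 3 on the connected component of $x'$. The trace commutes with étale base change, so $\pi^*v_{mN,x}\otimes a_\ell^*\mathcal O_A(\ell\Theta)$ is non-zero on global sections. By flat base change, $u=a_*v_{mN,x}$ satisfies the hypothesis of Lemma 4. With $U,P,q$ from that lemma, we obtain a non-zero section
$$\tilde s\in H^0\bigl(Z,\omega_Z(pmN)\otimes F^*a^*U\bigr)$$
whose trace $s\in H^0(Z,\omega_Z(mN)\otimes a^*U)$ does not vanish at $x$.

Let $\tau:Z'\to Z$ be the normalization of a reduced irreducible component of $Z\times_{A,[q]}A$. It is finite and surjective, and $\tau^*a^*U$ is a direct sum of copies of $\tau^*a^*P$. Over the smooth locus of $Z$, therefore, $\tau^*s$ is a tuple of sections of $\tau^*(K_Z+mN+a^*P)$. These sections have no common zero on the finite set $\tau^{-1}(x)$.

A general linear combination of them has a divisor $G'$ that misses $\tau^{-1}(x)$. The closure of $\tau_*G'/\deg\tau$ is the divisor required in part 1. The same argument applied to a non-zero entry of $\tau^*\tilde s$ gives part 2, since $F^*a^*P\cong a^*P^{\otimes p}$. ∎

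Let $M$ be a $\mathbb Q$-Cartier divisor on a normal projective variety over $A$. A *twisted member* of $M$ is an effective divisor that is $\mathbb Q$-linearly equivalent to $M+a^*P$ for some $P\in\operatorname{Pic}^0(A)\otimes\mathbb Q$. It is $\mathbb Q$-Cartier and numerically equivalent to $M$.

**Corollary 5.** *Let $a:Z\to A$ be as in Theorem 2. Let $D$ be a nef and $a$-ample $\mathbb Q$-Cartier divisor such that $D-K_Z$ is $\mathbb Q$-effective. Then either $D\sim_{\mathbb Q}0$, or $D$ has two distinct twisted members.*

*Proof.* Write $D\sim_{\mathbb Q}K_Z+B_Z$ with $B_Z\ge0$. Given a smooth point $x$ and a sufficiently large and divisible $m$, Theorem 2 gives an effective $G\sim_{\mathbb Q}K_Z+mD+a^*P$ missing $x$. Then
$$D_{m,x}=\frac{G+B_Z}{m+1}$$
is a twisted member of $D$. Fix one such member $D_1$.

Suppose $D_1\ne0$, and let $T$ be one of its components. Since $Z$ is normal, $T$ contains a smooth point $x$ of $Z$. The coefficient of $T$ in $D_{m,x}$ is $\operatorname{coeff}_T(B_Z)/(m+1)$. This tends to zero, so $D_{m,x}\ne D_1$ for large $m$.

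Suppose $D_1=0$. Then $D\equiv0$, so $a$ is finite and Theorem 2 applies with $N=0$. It gives $P$ such that both $D+a^*P$ and $D+p\,a^*P$ are $\mathbb Q$-effective. Being numerically trivial, both are $\mathbb Q$-linearly trivial. Hence $(p-1)D\sim_{\mathbb Q}0$. ∎

The idea of comparing $P$ with $pP$ through Frobenius comes from Hacon–Patakfalvi [HP] and Hacon's appendix to [DW].

## 4. Removing the twist

From now on $p>5$, and we work in the following setting.

**Setting.** $(X,B)$ is a projective klt pair of dimension three, $L=K_X+B$ is nef, and $a:X\to A$ is a non-constant morphism to a *simple* abelian variety. We fix an ample divisor $\Theta$ on $A$.

It is enough to prove Theorem 1 in this setting. Indeed, after a translation the image of $X$ generates a non-zero abelian subvariety, and we project onto a simple quotient of it.

**Lemma 6.** *There is a contraction $h:X\to Z$ over $A$ such that $L\sim_{\mathbb Q}h^*D$, where $D$ is nef and ample over $A$.*

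*Proof.* Apply (D) to the generic fibre of the Stein factorization of $a$. It gives $a_*\mathcal O_X(mL)\ne0$ for some Cartier multiple $mL$. Hence $\kappa(L+t\,a^*\Theta)\ge\kappa(a^*\Theta)\ge1$ for large $t$. By (C) and (E), $L+t\,a^*\Theta$ is semi-ample.

Let $h$ be the contraction defined by $L+(t+1)a^*\Theta$. Every curve contracted by $h$ is contracted by $a$, so $a$ factors through $h$. Thus $L\sim_{\mathbb Q}h^*D$ with $D+(t+1)a^*\Theta$ ample. Finally, $D$ is nef because $L$ is. ∎

The idea of obtaining relations between twists by adjunction on a dlt model is taken from [EZ] and [Z2]. The simplification here is to choose the boundary component by an extremal ratio of coefficients. This treats all numerical dimensions and all fibre dimensions together.

**Proposition 7.** *If $L$ has two distinct twisted members, then $\kappa(L)\ge1$.*

*Proof.* Let the two members be $D_i\sim_{\mathbb Q}L+a^*P_i$ for $i=1,2$.

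*Step 1: put their components in the boundary.* Let $\mu:W\to X$ be a log resolution of $(X,B+D_1+D_2)$. Let $\Sigma$ be the reduced divisor consisting of the exceptional divisors and the strict transform of $\operatorname{Supp}(D_1+D_2)$. Let $\Delta$ be obtained from $\mu^{-1}_*B$ by raising the coefficient of every component of $\Sigma$ to one. Since $(X,B)$ is klt,
$$K_W+\Delta=\mu^*L+E,\qquad E\ge0,\qquad\operatorname{Supp}E=\Sigma=\lfloor\Delta\rfloor.$$
So the divisors $G_i=\mu^*D_i+E\sim_{\mathbb Q}K_W+\Delta+a^*P_i$ both have support $\lfloor\Delta\rfloor$.

Run a $(K_W+\Delta)$-MMP over $A$, ending with $(X',\Delta')$. Put $L'=K_{X'}+\Delta'$, and let $G_i'$ be the push-forward of $G_i$. Then
$$G_i'\sim_{\mathbb Q}L'+a^*P_i,\qquad\operatorname{Supp}G_i'=\lfloor\Delta'\rfloor.$$
Moreover $G_1'\ne G_2'$. Indeed, the pull-back of $G_1-G_2$ to a common resolution is non-zero and numerically trivial, so by the negativity lemma it is not exceptional over $X'$.

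For small $\varepsilon>0$, the pair $(X',\Delta'-\varepsilon G_1')$ is klt, and
$$K_{X'}+\Delta'-\varepsilon G_1'\sim_{\mathbb Q}(1-\varepsilon)L'-\varepsilon a^*P_1.$$
This divisor is nef over $A$, hence nef by (B). Applying Lemma 6 to this pair, we get a contraction $h':X'\to Z'$ over $A$ with $L'\sim_{\mathbb Q}h'^*D'$, where $D'$ is nef and ample over $A$.

Since $h'_*\mathcal O_{X'}=\mathcal O_{Z'}$, we can write
$$G_i'=h'^*\Gamma_i,\qquad 0\le\Gamma_i\sim_{\mathbb Q}D'+a^*P_i.$$
The divisors $\Gamma_1$ and $\Gamma_2$ are distinct and have the same support. In particular, both are non-zero.

*Step 2: the case where $D'$ is big.* For small $\delta>0$, the divisor $D'-\delta a^*\Theta$ is $\mathbb Q$-effective. Hence so are, in turn,
$$L'-\delta a^*\Theta,\qquad K_W+\Delta-\delta a^*\Theta,\qquad L+\mu_*E-\delta a^*\Theta.$$
Choose an integer $c>0$ with $\mu_*E\le c(D_1+D_2)$. Then
$$(1+2c)L-a^*(\delta\Theta-cP_1-cP_2)$$
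is $\mathbb Q$-effective. As $\delta\Theta-cP_1-cP_2$ is ample and $a$ is non-constant, $\kappa(L)\ge1$.

*Step 3: the case where $D'$ is not big.* Put $d=\dim Z'$. Then $(D')^d=0$, and $d\ge2$ because $\Gamma_1\neq0$.

Let $\lambda$ be the least number such that
$$R=\lambda\Gamma_2-\Gamma_1\ge0.$$
It is rational. Also $\lambda>1$, since otherwise $\Gamma_2-\Gamma_1$ would be effective, non-zero and numerically trivial. By minimality, some component $T$ of $\Gamma_2$ is not a component of $R$. Let $T^\nu$ be its normalization.

The divisor $D'|_{T^\nu}$ is not big, because $D'$ is nef and $(D')^{d-1}\cdot\Gamma_2=0$.

The divisor $D'|_{T^\nu}$ is semi-ample. Indeed, some component $S$ of $h'^*\Gamma_2$ maps onto $T$, and $S\subset\lfloor\Delta'\rfloor$. By adjunction and (D), $L'$ is semi-ample on the normalization $S^\nu$. Semi-ampleness then descends along $S^\nu\to T^\nu$.

Thus $D'|_{T^\nu}$ defines a morphism with positive-dimensional fibres. Choose a curve in one of these fibres whose image is not contained in $\operatorname{Supp}R$, and let $C$ be its normalization. Then $D'|_C\sim_{\mathbb Q}0$, so
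$$R|_C\sim_{\mathbb Q}a^*(\lambda P_2-P_1)|_C.$$
The left side is effective and the right side has degree zero. Hence $a^*(\lambda P_2-P_1)|_C\sim_{\mathbb Q}0$.

The map $C\to A$ is non-constant, because $D'$ is ample over $A$. Since $A$ is simple, $\operatorname{Jac}(C)\to A$ is surjective, and so $\operatorname{Pic}^0(A)\to\operatorname{Pic}^0(C)$ has finite kernel. Therefore
$$P_1=\lambda P_2\quad\text{in }\operatorname{Pic}^0(A)\otimes\mathbb Q.$$
Exchanging the indices gives $P_2=\lambda'P_1$ with $\lambda'>1$. Hence $P_1=P_2=0$. So $D_1$ and $D_2$ are distinct effective divisors $\mathbb Q$-linearly equivalent to $L$, and $\kappa(L)\ge1$. ∎

**Corollary 8.** *Let $h:X\to Z$ and $D$ be as in Lemma 6. If $D-K_Z$ is $\mathbb Q$-effective, then $L$ is semi-ample. In particular, $L$ is semi-ample if it is ample over $A$.*

*Proof.* By Corollary 5, either $L\sim_{\mathbb Q}0$, or pulling back by $h$ gives two distinct twisted members of $L$. In the second case, apply Proposition 7 and (E). For the last assertion take $Z=X$ and $D=L$, so that $D-K_Z=B$. ∎

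## 5. Proof of Theorem 1

Keep the Setting, and let $h:X\to Z$ and $D$ be as in Lemma 6. The cases not covered by Corollary 8 are handled by one perturbation.

**Lemma 9.** *Suppose $\dim Z\le2$, and let $G$ be an effective $h$-ample $\mathbb Q$-Cartier divisor. Then $L+\delta G$ is semi-ample for all small rational $\delta>0$. If these divisors are not big, then $L$ is semi-ample.*

*Proof.* Choose a rational $\delta_0>0$ such that, for $0<\delta\le\delta_0$, the pair $(X,B+\delta G)$ is klt and $L_\delta=L+\delta G$ is ample over $A$. Then $L_\delta$ is nef by (B), and semi-ample by Corollary 8.

For $0<\delta<\delta_0$, the divisor $L_\delta$ is a positive combination of the nef divisors $L$ and $L_{\delta_0}$. All these $L_\delta$ therefore have degree zero on the same curves, and define the same contraction $\psi:X\to Y$. Since $L=2L_\delta-L_{2\delta}$, we have $L\sim_{\mathbb Q}\psi^*M$ for some $\mathbb Q$-Cartier divisor $M$ on $Y$.

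Now suppose that $L_\delta$ is not big, so that $\dim Y\le2$. Let $V$ be the normalization of an irreducible component of a non-empty closed fibre of $a:X\to A$. We claim that $\dim V\ge\dim Y$.

- If $\dim Y\le1$, this holds because $\dim a(X)\le\dim Z\le2$.
- If $\dim Y=2$, a general fibre of $\psi$ is a smooth curve of genus at most one, by (F). It is not contracted by $a$, because $L_\delta$ is ample over $A$. Since $A$ is simple, $\dim A=1$, and so $\dim V=2$.

The map $V\to Y$ is finite, because $L_\delta|_V$ is ample. By the claim it is surjective. Moreover $L|_V$ is semi-ample, because $D$ is ample over $A$. Hence $M$ is semi-ample, and so is $L$. ∎

We now distinguish cases according to $Z$. Note that $\dim Z\ge1$, since $a$ is non-constant.

**Case 1: $\dim Z=3$, or $\dim Z=2$ and no component of $B$ dominates $Z$.** If $\dim Z=3$, then $h$ is birational and $D\sim_{\mathbb Q}K_Z+h_*B$. If $\dim Z=2$, then $D-K_Z$ is $\mathbb Q$-effective by (F). In both situations Corollary 8 applies.

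**Case 2: $\dim Z=1$.** If $\deg D>0$, then $L$ is semi-ample. Assume therefore that $L\equiv0$. We use the threshold divisor of [Z2, proof of Theorem 4.4], whose strategy Zhang credits to Bădescu.

Let $H$ be an ample divisor on $X$ and $J$ a fibre of $h$. Let $t_0$ be the largest real number such that $N=H-t_0J$ is nef.

Suppose $N^3>0$. Then $N$ is big, so $H-tJ\sim_{\mathbb Q}G'\ge0$ for some rational $t>t_0$. For small $\varepsilon>0$, the pair $(X,B+\varepsilon G')$ is klt. Its log canonical divisor is numerically $\varepsilon(H-tJ)$, which is ample over $A$ because $Z\to A$ is finite. By (B) it is nef, contradicting $t>t_0$.

Hence $0=N^3=H^3-3t_0H^2\cdot J$, and $t_0$ is rational. So $N$ is a nef $\mathbb Q$-Cartier divisor that is ample over $A$ and not big. Theorem 2, applied on $X$, gives an effective divisor $G_0\sim_{\mathbb Q}K_X+mN+a^*P$ with $m>0$. Put
$$G=G_0+B\sim_{\mathbb Q}L+mN+a^*P.$$
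Then $G$ is effective, $\mathbb Q$-Cartier and $h$-ample, and $L+\delta G\equiv\delta mN$ is not big. By Lemma 9, $L$ is semi-ample.

**Case 3: $\dim Z=2$ and some component of $B$ dominates $Z$.** Pass to a small $\mathbb Q$-factorization, and choose $\varepsilon>0$ with $(X,(1+\varepsilon)B)$ klt. The divisor
$$K_X+(1+\varepsilon)B\sim_{\mathbb Q}h^*D+\varepsilon B$$
is big over $Z$. By (A) and (B), this pair has a log canonical model $(X',(1+\varepsilon)B')$ over $Z$, which is klt.

Let $h':X'\to Z$ be the induced contraction. Pushing forward gives $K_{X'}+B'\sim_{\mathbb Q}h'^*D$. It follows that $B'$ is $\mathbb Q$-Cartier and $h'$-ample, and that $(X',B')$ is klt. We only need to show that $D$ is semi-ample, so we may replace $(X,B)$ by $(X',B')$.

Apply Lemma 9 with $G=B$. Either $L$ is semi-ample, or for some small $\delta>0$ the divisor
$$L+\delta B=2L-\bigl(K_X+(1-\delta)B\bigr)$$
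is nef and big. In the second case $L$ is semi-ample by the base point free theorem (B).

This proves Theorem 1. ∎
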